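\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title[Permutation symmetry and cubic query gaps]{Permutation symmetry and polynomial approximation: cubic query gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A function of a string is permutation-invariant if it depends only on how
often each symbol occurs. We determine how far the query complexity of
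such a function, possibly partial, can exceed its approximate degree. The
optimal exponent is $3$, for quantum and randomized algorithms alike.
Known arguments give the cubic upper bound. We construct invariant
functions on strings of length $n$ with approximate degree
$n^{1/3}\polylog n$ and quantum query complexity $\Omega(n/\log n)$. Thus
the recent quadratic bound on quantum speedups for these functions has no
counterpart for polynomials. For properties of $\ell$-uniform hypergraphs
the optimal exponent is $3\ell$; in particular, it is $6$ for simple
graphs.
\end{abstract}
\maketitle

\section{Introduction and main results}

The \emph{polynomial method} of Beals et al.~\cite{beals} bounds the
quantum query complexity $Q(f)$ from below by the \emph{approximate
degree} $\adeg(f)$. Many of its successes, including the collision lower
bound~\cite{aaronsonshi}, concern \emph{permutation-invariant} functions,
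whose value depends only on the frequencies of the symbols in the input.

How much can the method lose on this class? For total Boolean functions,
the worst loss is a fourth power~\cite{abk,abkrt}.
Aaronson~\cite{aaronson} asked the same question for partial functions,
and without symmetry the loss can be exponential~\cite{ambainisbelovs}.
With symmetry it is polynomial, but the exponent has only been known to
lie between $4/3$ and $3$. We show that it is $3$. The same exponent
governs the randomized query complexity $R(f)$, even though $R(f)$ is now
known to be at most quadratic in $Q(f)$ on this class~\cite{huang}.

\subsection*{Setting}
Let $\Sigma$ be a finite alphabet and $\ell\geq1$. An \emph{input} is a
map $w:\binom{[n]}\ell\to\Sigma$, and a query reads one entry $w(e)$. For
$\ell=1$ the inputs are strings; for $\ell\geq2$ and $|\Sigma|=2$ they
are simple $\ell$-uniform hypergraphs. A partial function $f$ with values
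in $\{-1,1\}$ is \emph{invariant} if permuting $[n]$ preserves both its
domain and its value.

A real function on inputs has \emph{degree} at most $D$ if it is a linear
combination of functions that each depend on at most $D$ entries. The
approximate degree $\adeg(f)$ is the least degree of a function $P$ with
\[
|P|\leq1\ \text{ on all inputs},
\qquad
|P-f|\leq1/3\ \text{ on the domain of }f.
\]
The complexities $Q(f)$ and $R(f)$ refer to worst-case error $1/3$.

\emph{Conventions.} We write $A\lesssim B$ for $A\leq CB$, and
$\polylog n$ for a quantity bounded by $(\log n)^C$. In both cases $C$ may
depend on $\ell$, but not on $n$, $\Sigma$, or $f$. With this notation,
$\adeg(f)\lesssim Q(f)\leq R(f)$ for every $f$.

\begin{theorem}[Cubic gap]\label{strings}
For functions of strings, the following hold.
\begin{enumerate}
\item[(i)] Every invariant partial function, over any finite alphabet,
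satisfies $R(f)\lesssim\adeg(f)^3$.
\item[(ii)] For every large $n$ there is an invariant partial function on
strings of length $n$, over an alphabet of size $2n$, with
\[
\adeg(f)\leq n^{1/3}\polylog n,
\qquad
Q(f)\gtrsim n/\log n.
\]
\end{enumerate}
Hence $3$ is the least exponent $\alpha$ for which
$Q(f)\lesssim\adeg(f)^\alpha$ holds throughout this class, and likewise
for $R(f)$.
\end{theorem}

Part (i) is implicit in work of Zhandry and Chailloux, and we include its
short proof. Part (ii) is new. The boundedness of $P$ outside the domain
of $f$ is the main obstacle in proving it: on the domain alone, our
functions are approximated in polylogarithmic degree.

\begin{example}
The collision problem asks whether a string of length $n$ is one-to-one
or two-to-one. Its approximate degree and quantum query complexity both
have order $n^{1/3}$~\cite{aaronsonshi,bht}, so the polynomial method
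loses nothing.

Surjectivity asks whether every symbol of an alphabet of size about $n/2$
occurs. It needs $\Omega(n)$ quantum queries~\cite{beame}, while its
approximate degree is $n^{3/4}$ up to logarithmic
factors~\cite{sherstov,bkt}. This gives the exponent $4/3$, the largest
we know of in the literature for $Q$ on invariant functions of strings.
Up to logarithmic factors, the functions in Theorem~\ref{strings} have
the degree of the first problem and the query complexity of the second.
\end{example}

\subsection*{Graphs and hypergraphs}
For $\ell\geq2$, invariant functions are hypergraph properties in the
adjacency model. Here a binary alphabet suffices for the separation.

\begin{theorem}[Hypergraph properties]\label{hypergraphs}
Fix $\ell\geq2$.
\begin{enumerate}
\item[(i)] Every invariant partial function, over any finite alphabet,
satisfies $R(f)\lesssim\adeg(f)^{3\ell}$.
\item[(ii)] For every large $n$ there is a partial property of simple
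$\ell$-uniform hypergraphs on at most $n\polylog n$ vertices with
\[
\adeg(f)\leq n^{1/3}\polylog n,
\qquad
Q(f)\gtrsim n^\ell/\log n.
\]
\end{enumerate}
Hence the optimal exponent is $3\ell$, for both $Q$ and $R$.
\end{theorem}

\subsection*{Relation to earlier work}
Aaronson and Ambainis~\cite{aa} proved that $R$ is polynomial in $Q$ for
functions invariant under permutations of both positions and symbols.
Chailloux~\cite{chailloux} obtained $R\lesssim Q^3$ from invariance under
positions alone, using the small-range distributions of
Zhandry~\cite{zhandry12,zhandry15}. Ben-David et al.~\cite{bendavid}
extended this to $R\lesssim Q^{3\ell}$ for hypergraphs. These two proofs
need only that the acceptance probability is a bounded polynomial, and
they give part (i) of both theorems.

Huang, Li, Ye, and Zheng~\cite{huang} recently improved Chailloux's bound
to the optimal $R\lesssim Q^2$. For hypergraphs they gave examples with
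$R\geq Q^{2\ell-o(1)}$ and showed that these are nearly tight. The
exponent relating $R$ to $\adeg$ was thus left between $2\ell$ and
$3\ell$. Our theorems show that their improvement cannot be derived from
degree and boundedness alone.

Our construction starts from Taylor's analysis of dice
enterprises~\cite{taylor}, which are procedures that roll a die of
unknown weighting. Taylor shows that the probabilities produced by $t$
rolls compress to polynomials of degree about $\sqrt t$, with constants
depending on the number of faces. We take the die to be the distribution
of labels in the input. Its number of faces grows, so we design a
procedure in which almost all rolls test a single coin, and compress only
those. Splitting the rolls into a table and a search goes back to
Brassard, H{\o}yer, and Tapp~\cite{bht}. Using a random sample to suppress
the growth of a polynomial appears in~\cite{sherstov,bkt}.

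Random constructions of bounded polynomials that quantum algorithms
cannot reproduce are due to Bri\"et and Escudero
Guti\'errez~\cite{briet} and to Ambainis and
Belovs~\cite{ambainisbelovs}. We need a form that is bounded on a whole
Euclidean ball and requires almost linearly many queries. Our lower bound
is an adversary argument in the sense of~\cite{hls}. It borrows a
splitting by degree from Belovs~\cite{belovs}, exponential weights from
\v Spalek~\cite{spalek}, and the use of matrix concentration from the
analysis of Kikuchi matrices~\cite{wein}.

\subsection*{Outline.} Section~\ref{model} fixes the model and states the
compression estimate. Section~\ref{upper} proves the upper bounds.
Section~\ref{lower} constructs a hard function without symmetry, and
Section~\ref{symmetrize} makes it invariant at a cost of about $n^{1/3}$
in degree. Section~\ref{graphs} treats hypergraphs, and
Section~\ref{consequences} returns to dice.

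\section{The model and coin compression}\label{model}

\subsection*{Quantum queries}
For $z\in\{-1,1\}^N$, put $z_0=1$. A query is the reflection
$O_z=\sum_{u=0}^Nz_u\Pi_u$, where the $\Pi_u$ are fixed orthogonal
projections summing to the identity. An algorithm alternates $T$ queries
with fixed unitaries, starting from a unit vector $\psi_0$, and then
measures. Its acceptance probability therefore has the form
\begin{equation}\label{acceptance}
A(z)=\langle\psi_0,\,V_{2T}O_zV_{2T-1}\cdots V_1O_zV_0\,\psi_0\rangle,
\end{equation}
where the $V_j$ are contractions independent of $z$. If every entry of an
input $w$ is a function of at most one bit of $z$, then a query to $w$
costs $O(1)$ queries to $z$.

\subsection*{Labelled inputs}
Let $n'\geq n$. A \emph{labelled input} is a pair of maps
\[
c:[n']\to\{0,1,\ldots,n\},
\qquad
b:\binom{[n']}\ell\to\{-1,1\}.
\]
Its entries are the values $c(u)$ and $b(e)$, and degree is defined as
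before. Vertices with label $0$ are \emph{blank}. Let $z$ be a sign
vector indexed by $\binom{[n]}\ell$. We say that $(c,b)$ \emph{encodes}
$z$ if each label in $[n]$ occurs exactly once and $b(e)=z_{c(e)}$ for
every $e$ without blank vertices.

\subsection*{Two univariate polynomials}
For $0<\delta<1$, the expected majority of $O(\delta^{-2})$ independent
signs of mean $u$ is a polynomial in $u$ of degree $O(\delta^{-2})$. It
maps $[-1,1]$ into itself, and is within $1/10$ of $\operatorname{sgn}u$
when $|u|\geq\delta$. We call composition with it \emph{amplification}.

A coin of bias $u$, tossed a Poisson number of times with mean $t$, shows
no heads with probability $e^{-tu}$. The next lemma is the instance of
square-root compression that we need. It is classical, and the
random-walk proof follows Sachdeva and Vishnoi~\cite{sachdeva}.

\begin{lemma}[Coin compression]\label{compression}
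For real $t$ and an integer $1\leq D\leq t$, there is a polynomial $q$ of
degree at most $D$ such that
\[
|q(u)|\leq1,\qquad |q(u)-e^{-tu}|\leq2e^{-D^2/(2t)}
\qquad(0\leq u\leq1).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the difference of two independent Poisson variables of mean
$t/4$. If $1-2u=\cos\xi$, then
$\E\cos(\xi Y)=e^{t(\cos\xi-1)/2}=e^{-tu}$. Put
$q(u)=\E[\cos(\xi Y)\one_{\{|Y|\leq D\}}]$, which is a combination of
Chebyshev polynomials in $1-2u$ of degree at most $D$. The error is at
most $\PP(|Y|>D)$. For $|\lambda|\leq1$ we have
$\E e^{\lambda Y}=e^{t(\cosh\lambda-1)/2}\leq e^{t\lambda^2/2}$, and
Markov's inequality with $\lambda=\pm D/t$ gives the bound.
\end{proof}

\section{From approximation to a randomized algorithm}\label{upper}

For a fixed die, a bounded polynomial of degree $D$ changes by
$O(D^2/\rho)$ in expectation when the weighting is replaced by the
empirical distribution of $\rho$ rolls~\cite[Lemma~3.1]{taylor}. The
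substitute that is uniform in the number of faces costs another factor
of $D$.

\begin{lemma}[Zhandry~\cite{zhandry12}]\label{zhandry}
There is an absolute constant $C_0$ with the following property. If a
real polynomial $\varphi$ of degree at most $d$ satisfies
$|\varphi(0)|\leq1$ and $|\varphi(1/\rho)|\leq1$ for all integers
$\rho\geq1$, then $|\varphi(1/\rho)-\varphi(0)|\leq C_0d^3/\rho$ for all
such $\rho$.
\end{lemma}

\begin{proposition}[Approximation gives a sampler]\label{sampler}
For every $\ell\geq1$, every invariant $f$ satisfies
$R(f)\lesssim\adeg(f)^{3\ell}$.
\end{proposition}

\begin{proof}
Let $P$ be an approximant of degree $D=\adeg(f)$. If $D=0$, then $f$ is
constant, so assume $D\geq1$. Define a random map $\pi_\rho:[n]\to[n]$ by
throwing the vertices independently into $\rho$ bins, and sending the
nonempty bins to distinct uniformly random vertices. On a given set of
$d$ vertices, a given assignment with $j$ distinct values has probability
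\[
\frac{\rho(\rho-1)\cdots(\rho-j+1)}{\rho^d}\cdot
\frac1{n(n-1)\cdots(n-j+1)}.
\]
This is a polynomial in $1/\rho$ of degree at most $d$. Its value at $0$
is the corresponding probability for a uniform permutation.

Fix $w$ in the domain of $f$. Put $w_\rho(e)=w(\pi_\rho(e))$ if $\pi_\rho$
is injective on $e$, and let $w_\rho(e)$ be a fixed symbol otherwise. Each
term of $P$ involves at most $\ell D$ vertices, so
$\E P(w_\rho)=\varphi(1/\rho)$ for a polynomial $\varphi$ of degree at
most $\ell D$. Lemma~\ref{zhandry} applies because $|P|\leq1$ everywhere.
By invariance, $|\varphi(0)-f(w)|\leq1/3$.

Taking $\rho=\lceil3C_0(\ell D)^3\rceil$ gives
$f(w)\,\E P(w_\rho)\geq1/3$. The algorithm determines $w_\rho$ with at most
$\rho^\ell$ queries, and outputs $1$ with probability
$(1+P(w_\rho))/2$. It is correct with probability at least $2/3$.
\end{proof}

\section{From Gaussian forms to query lower bounds}\label{lower}

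We now construct a hard function that is the sign of a form of
logarithmic degree. Its input has two parts: a uniform string $x$, and a
string $y$ whose bits are biased towards, or away from, independent
Gaussian forms in $x$. We will introduce the biases one at a time. This
requires a lower bound for predicting one form, when the earlier bits of
$y$ are available as side information.

Throughout this section $m$ is large, and
\[
r=\lceil2\log_2m\rceil,
\qquad
T=\lfloor m/(500\log_2m)\rfloor.
\]
For $I=(i_1,\ldots,i_r)\in[m]^r$, write $x_I=x_{i_1}\cdots x_{i_r}$. A
\emph{Gaussian form} is
\[
F(x)=m^{-r/2}\sum_{I\in[m]^r}g_Ix_I,
\]
with independent standard normal coefficients $g_I$. For each fixed
$x\in\{-1,1\}^m$, the value $F(x)$ is standard normal.

\subsection{Prediction with side information}

We use the matrix Gaussian series
inequality~\cite[Theorem~4.1.1]{tropp}: for Hermitian matrices $K_I$ of
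order $d$,
\begin{equation}\label{khintchine}
\E\Bigl\|\sum_Ig_IK_I\Bigr\|
\leq\Bigl(2\ln(2d)\,\Bigl\|\sum_IK_I^2\Bigr\|\Bigr)^{1/2}.
\end{equation}

\begin{lemma}[Gaussian forms are unpredictable]\label{unpredictable}
Let $J\leq m$, and let $\mu$ be a fixed distribution of
$z=(x,y)\in\{-1,1\}^m\times\{-1,1\}^J$ under which $x$ is uniform. Then
\[
\E_g\sup_A\bigl|\E_\mu[F(x)A(z)]\bigr|\lesssim m^{-2},
\]
where $A$ ranges over the acceptance probabilities of quantum algorithms
making $T$ queries to $z$.
\end{lemma}

The supremum is inside the expectation, so the algorithm may know the
coefficients of $F$.

\begin{proof}
We work in the complex Hilbert space $L^2(\mu)$. A function $h$ also
denotes the operator of multiplication by $h$, and $|h\rangle$ denotes the
corresponding vector. The plan is to write $F=L+L^*$, where $L$ nearly
annihilates $|1\rangle$ and nearly commutes with queries.

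\emph{Weights.} Put $\theta=1/32$ and
\[
G=\sum_{S\subseteq[m]}\sum_{S'\subseteq[J]}
\theta^{|S|}m^{-|S'|}\,|x_Sy_{S'}\rangle\langle x_Sy_{S'}|,
\]
where $x_S=\prod_{i\in S}x_i$ and $y_{S'}=\prod_{j\in S'}y_j$. These
monomials span $L^2(\mu)$, so $G$ is positive definite. Clearly
$G\succeq|1\rangle\langle1|$. Conjugation by a coordinate $z_u$ permutes
the monomials and changes each weight by a factor of at most $m$, so
$G\preceq m\,z_uGz_u$. Inverting, we obtain
\begin{equation}\label{one_query}
\langle1|G^{-1}|1\rangle\leq1,
\qquad
z_uG^{-1}z_u\preceq mG^{-1}.
\end{equation}

The operator $\sum_Ix_IGx_I$ has the same expansion as $G$, with
$\theta^{|S|}$ replaced by
\[
\omega(S)=\sum_{I\in[m]^r}
\theta^{|S\triangle\{i_1\}\triangle\cdots\triangle\{i_r\}|}.
\]
Put $M=\lfloor\theta^2m\rfloor-r$, and suppose $|S|\leq M$. At each of the
$r$ steps, at most $M+r$ choices shrink the current set and at most $m$
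enlarge it. Since $(M+r)/\theta+m\theta\leq m/16$, we get
$\omega(S)\leq B\theta^{|S|}$ with $B=(m/16)^r$. For $|S|>M$ we use
$\omega(S)\leq m^r\theta^{M-r}$ instead.

Because $x$ is uniform, the vectors $|x_S\rangle$ are orthonormal, and
$\sum_S|x_S\rangle\langle x_S|$ is a projection. Hence
\[
\Bigl\|\sum_{S,S'}m^{-|S'|}|x_Sy_{S'}\rangle\langle x_Sy_{S'}|\Bigr\|
\leq(1+1/m)^J\leq3.
\]
With $\eta=3m^r\theta^{M-r}$, it follows that
\begin{equation}\label{many_flips}
\sum_Ix_IGx_I\preceq BG+\eta.
\end{equation}
Moreover, $\eta/B=2^{-5m/1024+O(\log m)}\leq2^{-m/250}$, so
$\eta m^{2T}\leq B$. Define $W=(B+\eta G^{-1})^{1/2}$. By
\eqref{one_query},
\begin{equation}\label{W_bounds}
\|W^{-1}\|\leq B^{-1/2},\qquad
\|Wz_uW^{-1}\|\leq\sqrt m,\qquad
\|W|1\rangle\|^2\leq2B.
\end{equation}

\emph{Splitting.} In an orthonormal eigenbasis of $G$, with eigenvalues
$\lambda_a$, define
\[
(L_I)_{ab}=\frac{\lambda_a}{\lambda_a+\lambda_b}\,(x_I)_{ab}.
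\]
Then $L_I+L_I^*=x_I$. The Fourier identity
$\int_{\mathbb R}e^{\mathrm i\xi\tau}(\cosh\pi\xi)^{-1}\,d\xi
=(\cosh(\tau/2))^{-1}$, applied with $\tau=\ln(\lambda_a/\lambda_b)$, gives
\[
L_I=\int_{\mathbb R}G^{\mathrm i\xi}\,G^{1/2}x_IG^{-1/2}\,G^{-\mathrm i\xi}
\,\frac{d\xi}{2\cosh\pi\xi}.
\]
By \eqref{many_flips}, every vector $v$ satisfies
$\sum_I\|G^{1/2}x_IG^{-1/2}v\|^2\leq\|Wv\|^2$. The unitaries
$G^{\mathrm i\xi}$ commute with $W$, and the measure in the integral has
mass $1/2$. Minkowski's inequality therefore yields
\begin{equation}\label{column}
\Bigl(\sum_I\|L_Iv\|^2\Bigr)^{1/2}\leq\tfrac12\|Wv\|.
\end{equation}
Put $L=m^{-r/2}\sum_Ig_IL_I$, so that $F=L+L^*$. By \eqref{W_bounds} and
\eqref{column},
\begin{equation}\label{vacuum}
\E_g\|L|1\rangle\|\leq(B/m^r)^{1/2}=4^{-r}\leq m^{-4}.
\end{equation}

\emph{Commutators.} The operator $x_I$ commutes with $z_u$, so
\[
[L_I,z_u]^*=[z_u,L_I^*]=[z_u,x_I-L_I]=[L_I,z_u].
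\]
Thus $K_{u,I}=W^{-1}[L_I,z_u]W^{-1}$ is Hermitian. By \eqref{W_bounds} and
\eqref{column},
\[
\Bigl(\sum_I\|K_{u,I}v\|^2\Bigr)^{1/2}
\leq\frac{\|Wz_uW^{-1}v\|+\|v\|}{2\sqrt B}
\leq\sqrt{m/B}\,\|v\|.
\]
In other words, $\|\sum_IK_{u,I}^2\|\leq m/B$. Apply \eqref{khintchine} to
the direct sums $\bigoplus_uK_{u,I}$, whose order is $2^{O(m)}$. The
quantity $\Gamma=\max_u\|W^{-1}[L,z_u]W^{-1}\|$ then satisfies
\begin{equation}\label{commutator}
\E_g\Gamma\lesssim m\cdot m^{-r/2}B^{-1/2}.
\end{equation}

\emph{The algorithm.} Let $A$ be as in \eqref{acceptance}. Since
$F=L+L^*$ and $\|A\|\leq1$,
\[
|\E_\mu[FA]|=|\langle1|(L+L^*)A|1\rangle|
\leq2\|L|1\rangle\|+|\langle1|[L,A]|1\rangle|.
\]
On the tensor product of the workspace with $L^2(\mu)$, the query acts as
$O=\sum_u\Pi_u\otimes z_u$, and $L$ commutes with every $V_j$. Hence
$\langle1|[L,A]|1\rangle$ is a sum of $2T$ terms
$\langle\phi,[L,O]\psi\rangle$. Here $\phi$ and $\psi$ are obtained from
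$\psi_0\otimes|1\rangle$ by contractions of the workspace and at most $2T$
applications of $O$.

Such contractions do not increase $\langle\psi,G^{-1}\psi\rangle$, and by
\eqref{one_query} each query multiplies it by at most $m$. Therefore
$\|W\psi\|^2\leq B+\eta m^{2T}\leq2B$, and the same holds for $\phi$. Since
$[L,O]=\sum_u\Pi_u\otimes[L,z_u]$ is block diagonal, each term has modulus
at most $2B\Gamma$. We conclude that
\[
\sup_A|\E_\mu[FA]|\leq2\|L|1\rangle\|+4TB\Gamma.
\]
By \eqref{vacuum} and \eqref{commutator}, the expectation of the right
side is $O(Tm\,4^{-r})=O(m^{-2})$.
\end{proof}

\subsection{Planting the forms}

\begin{proposition}[A hard form bounded on a ball]\label{hard_form}
For every large $N$ there is a homogeneous real polynomial $\Psi$ on
$\mathbb R^N$, of degree $1\leq k\lesssim\log N$, with the following
properties.
\begin{enumerate}
\item[(a)] The absolute values of its coefficients sum to at most $N^k$,
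and
\[
|\Psi(v)|\leq\bigl(\|v\|_2^2/N\bigr)^{k/2}\qquad(v\in\mathbb R^N).
\]
\item[(b)] Put $\gamma=(\ln N)^{-3}$, and let
$h(z)=\operatorname{sgn}\Psi(z)$ on the set of $z\in\{-1,1\}^N$ with
$|\Psi(z)|\geq\gamma$. Then $Q(h)\gtrsim N/\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=\lfloor N/\ln N\rfloor$, $m=N-J$, and $k=r+1$. Let
$F_1,\ldots,F_J$ be independent Gaussian forms, with coefficients
$g_{j,I}$. For $v=(x,y)\in\mathbb R^m\times\mathbb R^J$, define
\[
\Psi(v)=\frac{1}{N^{k/2}\sqrt m\,\ln m}\sum_{j,I}g_{j,I}\,y_jx_I.
\]
We show that (a) and (b) hold with probability $1-o(1)$.

\emph{Boundedness.} By Appendix~\ref{net}, with probability $1-o(1)$ the
multilinear form with coefficients $g_{j,I}$ is at most $\sqrt m\ln m$ in
modulus on all $k$-tuples of unit vectors. This bounds both $\Psi(v)$ and
the individual coefficients, and gives (a).

\emph{The distributions.} Put $\Lambda=2\sqrt{\ln m}$, and let $\bar F_j$
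be $F_j$ clipped to $[-\Lambda,\Lambda]$. For $\sigma=\pm1$ and
$0\leq j\leq J$, let $\mu_j^\sigma$ be the distribution on $\{-1,1\}^N$
with density
\[
\prod_{i\leq j}\bigl(1+\sigma y_i\bar F_i(x)/\Lambda\bigr)
\]
relative to the uniform distribution. Under each of these, $x$ is uniform.

Fix $x$, and consider the randomness of both $g$ and $y$ under
$\mu_J^\sigma$. The variables $\sigma y_jF_j(x)$ are then independent,
with second moment $1$ and mean $\E[F_j\bar F_j]/\Lambda\geq1/(2\Lambda)$.
By Chebyshev's inequality, their sum is at least $J/(4\Lambda)$ except with
probability $16\Lambda^2/J=o(1)$. In that event,
\[
\sigma\Psi(z)\geq
\Bigl(\frac mN\Bigr)^{r/2}\frac{J}{4\Lambda\sqrt{Nm}\,\ln m}
\gtrsim(\ln N)^{-5/2},
\]
because $(m/N)^{r/2}\gtrsim1$. This exceeds $\gamma$ for large $N$. By
Markov's inequality, with probability $1-o(1)$ over $g$ we have
\begin{equation}\label{support}
\mu_J^\sigma\{z:h(z)=\sigma\}\geq0.99\qquad(\sigma=\pm1).
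\end{equation}

\emph{The hybrids.} If $A$ is the acceptance probability of an algorithm
with $T-1$ queries, then
\[
\E_{\mu_j^\sigma}A-\E_{\mu_{j-1}^\sigma}A
=\frac\sigma\Lambda\,\E_{\mu_{j-1}^\sigma}[\bar F_j(x)\,y_jA(z)].
\]
The function $y_jA$ is the difference of $A\one_{\{y_j=1\}}$ and
$A\one_{\{y_j=-1\}}$, which are acceptance probabilities of $T$-query
algorithms. The distribution $\mu_{j-1}^\sigma$ is independent of $F_j$,
so Lemma~\ref{unpredictable} applies conditionally on
$F_1,\ldots,F_{j-1}$. Also,
$\E_g|F_j(x)-\bar F_j(x)|\leq e^{-\Lambda^2/2}=m^{-2}$ for every $x$.
Summing over $j$ and $\sigma$, and using $\mu_0^{+}=\mu_0^{-}$, we obtain
\[
\E_g\sup_A\bigl|\E_{\mu_J^+}A-\E_{\mu_J^-}A\bigr|\lesssim1/m.
\]
With probability $1-o(1)$, this supremum is therefore below $1/10$. By
\eqref{support}, an algorithm computing $h$ would achieve a difference of
at least $0.3$. Hence $Q(h)\geq T\gtrsim N/\log N$.
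\end{proof}

\section{From bounded forms to invariant functions}\label{symmetrize}

Any function of $z$ becomes invariant when its input is presented as an
unordered list of labelled bits. The difficulty is that an approximant
must remain bounded on lists in which labels repeat. Searching for each
label separately would cost degree $\sqrt n$.

Property (a) above allows a cheaper remedy, since we need only control the
sum of the squared label frequencies. View these frequencies as the
weighting of a die. Roll it $s\approx n^{1/3}$ times to fill a table, then
roll it about $t\approx n^{2/3}$ more times, and give up if a label in the
table recurs. Given the table, the second stage tosses a single coin, so
it compresses to degree about $\sqrt t$. A small table can miss a few very
frequent labels; we damp those individually, using coins of the same kind.

\begin{proposition}[Compression gives an approximant]\label{invariant_poly}
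Fix $\ell\geq1$, and let $n$ be large, with $n\leq n'\leq n\polylog n$.
Take $\Psi$ and $h$ from Proposition~\ref{hard_form}, with $N=\binom n\ell$
and coordinates indexed by $\binom{[n]}\ell$. There is a function $P$ of
degree at most $n^{1/3}\polylog n$ on labelled inputs such that
$|P|\leq1$ everywhere, and
\[
|P(c,b)-h(z)|\leq1/10
\]
whenever $(c,b)$ encodes a vector $z$ in the domain of $h$.
\end{proposition}

\begin{proof}
Put
\[
\kappa=\ell k,\qquad s=\lceil n^{1/3}\rceil,\qquad
t=\frac{\kappa\,n'^2}{2sn},
\]
so that $\kappa\lesssim\log n$ and $n^{2/3}\lesssim t\leq n^{2/3}\polylog n$.
For $0\leq a\leq n$, let $p_a=|c^{-1}(a)|/n'$. Each $p_a$ has degree at
most one.

\emph{Damping.} For $E\in\binom{[n]}\ell$, define
\[
v_E=\Bigl(\prod_{a\in E}e^{-tp_a}\Bigr)\sum_{e:\,c(e)=E}b(e),
\]
where the sum runs over the $\ell$-sets that $c$ maps bijectively onto
$E$. Put
\[
\beta_a=n'p_ae^{-tp_a},\qquad U=\frac1n\sum_{a=1}^n\beta_a^2.
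\]
Then $|v_E|\leq\prod_{a\in E}\beta_a$, and Maclaurin's inequality for
elementary symmetric means gives $\|v\|_2^2\leq NU^\ell$. By
Proposition~\ref{hard_form}(a),
\begin{equation}\label{form_bound}
|\Psi(v)|\leq U^{\kappa/2}.
\end{equation}

\emph{The table.} Let $\mathcal X$ be the set of sequences in
$\{0,\ldots,n\}^s$ in which no nonzero label is repeated, and define
\[
\chi=\sum_{X\in\mathcal X}\Bigl(\prod_{i=1}^sp_{X_i}\Bigr)
\exp\Bigl(-t\sum_{i:\,X_i\neq0}p_{X_i}\Bigr).
\]
The same sum over all sequences equals $Z^s$, where
\[
Z=1-\sum_{a=1}^np_a(1-e^{-tp_a}).
\]
Since $1-e^{-u}\geq ue^{-2u}$ for $u\geq0$, we have
$Z\leq1-tnU/n'^2=1-\kappa U/(2s)$. Thus $0\leq\chi\leq e^{-\kappa U/2}$.
Together with \eqref{form_bound}, this shows that
$\Phi=e^{\kappa/2}\chi\,\Psi(v)$ satisfies
\begin{equation}\label{ideal_bound}
|\Phi|\leq(Ue^{1-U})^{\kappa/2}\leq1
\end{equation}
on every labelled input.

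\emph{Encodings.} Suppose $(c,b)$ encodes $z$. Then $p_a=1/n'$ for all
$a\geq1$, so
\[
\Psi(v)=e^{-\kappa t/n'}\Psi(z)=(1-o(1))\Psi(z).
\]
Also $Z\geq1-nt/n'^2=1-\kappa/(2s)$, and $\kappa^2/s\to0$, so
$Z^s\geq(1-o(1))e^{-\kappa/2}$. By a union bound over pairs of positions,
the sequences outside $\mathcal X$ contribute at most
$\binom s2\,n\,n'^{-2}Z^{s-2}=o(Z^s)$. Therefore, for $z$ in the domain
of $h$,
\begin{equation}\label{ideal_signal}
h(z)\,\Phi\geq(1-o(1))\gamma.
\end{equation}

\emph{Compression.} Expand $\Phi$ over the monomials of $\Psi$ and the
sequences $X\in\mathcal X$. Each term is a factor of degree at most
$s+k(\ell+1)$, multiplied by $\kappa+1$ exponentials $e^{-tu}$. Each
argument $u$ has degree at most one and lies in $[0,1]$ on every input;
for the table, this uses the absence of repeated labels. On every input,
the absolute values of the first factors sum to at most
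\[
e^{\kappa/2}N^kn'^{\,\kappa}=e^{O(\log^2n)}.
\]

Replace each exponential by the polynomial of Lemma~\ref{compression},
with $D=\lceil\sqrt t\,\ln^2n\rceil\leq t$. A product of $\kappa+1$
factors in $[-1,1]$ changes by at most $2(\kappa+1)e^{-(\ln n)^4/2}$. The
resulting function $\widetilde\Phi$ is therefore within $1/n$ of $\Phi$
everywhere, and its degree is at most
\[
s+k(\ell+1)+(\kappa+1)D\leq n^{1/3}\polylog n.
\]
By \eqref{ideal_bound} and \eqref{ideal_signal}, we have
$|\widetilde\Phi/2|\leq1$ everywhere, and
$h(z)\widetilde\Phi/2\geq\gamma/4$ on the relevant encodings.
Amplification multiplies the degree by $O(\gamma^{-2})\leq\polylog n$ and
produces $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strings}]
Part (i) is Proposition~\ref{sampler} with $\ell=1$. For (ii), take
$\ell=1$, $n'=n$, and $\Sigma=[n]\times\{-1,1\}$, and read a string as a
labelled input through $w(u)=(c(u),b(u))$. Put $f(w)=h(z)$ when $w$
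encodes some $z$ in the domain of $h$. This function is invariant, and
Proposition~\ref{invariant_poly} bounds its approximate degree. Running an
algorithm for $f$ on the string $w(u)=(u,z_u)$ computes $h$, so
$Q(f)\gtrsim Q(h)\gtrsim n/\log n$.
\end{proof}

\section{Graphs and hypergraphs}\label{graphs}

Proposition~\ref{invariant_poly} already allows $\ell\geq2$. It remains to
store the labels in an unlabelled simple hypergraph, where a few classical
queries can recover them. The reader may err or fail on other inputs; we
use only that it always returns some label.

Fix $\ell\geq2$, and put $d=\lceil\log_2(n+1)\rceil$ and
$M=n\lceil\ln n\rceil^2$. For a sign vector $z$ indexed by
$\binom{[n]}\ell$, let $H(z)$ have $n$ \emph{data vertices}, labelled
$1,\ldots,n$, and \emph{marker classes} $V_1,\ldots,V_{d+2}$ with
$|V_j|=jM$. The total number of vertices is $n'=O(n\log^4n)$. The edges
are exactly the following:
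\begin{enumerate}
\item[(a)] every $\ell$-subset of a single marker class;
\item[(b)] data vertex $a$ together with any $\ell-1$ vertices of $V_j$,
provided $j>d$ or the $j$th binary digit of $a$ is $1$;
\item[(c)] every $\ell$-set $E$ of data vertices with $z_E=1$.
\end{enumerate}

\begin{lemma}[Reading a label]\label{reader}
For large $n$ there is a randomized procedure which, given a vertex, makes
at most $\polylog n$ queries and returns an element of $\{0,\ldots,n\}$.
On any isomorphic copy of any $H(z)$, with probability at least
$1-n^{-2}$, it returns the label of a data vertex and returns $0$ for a
marker vertex.
\end{lemma}

\begin{proof}
Put $\delta_j=(jM)^{\ell-1}/(\ell-1)!$. A vertex of $V_j$ lies in
$\binom{jM-1}{\ell-1}$ edges of type (a) and at most
$n\binom{jM-1}{\ell-2}$ of type (b). Its degree is therefore
$(1+O(\log^{-2}n))\delta_j$. Consecutive values $\delta_j$ differ by a
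factor of at least $1+1/(d+1)$. A data vertex has degree at least
$(1-o(1))(\delta_{d+1}+\delta_{d+2})\geq\tfrac32\delta_{d+2}$.

After division by $\binom{n'-1}{\ell-1}$, the degrees of the $d+3$ kinds
of vertex thus lie in known intervals, separated by gaps of at least
$1/\polylog n$. By Hoeffding's inequality, querying $\polylog n$ random
$\ell$-sets through a vertex identifies its kind with error at most
$n^{-3}$.

If the given vertex is a marker, return $0$. Otherwise, sample and
classify $\polylog n$ vertices. Each marker class has density at least
$1/\polylog n$, so except with probability $n^{-3}$ the sample contains
$\ell-1$ distinct members of each class. One query of type (b) for each
$j\leq d$ then reveals the label. Return $0$ if any step fails or the
digits do not name an element of $[n]$. The total error is at most
$n^{-3}\polylog n\leq n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hypergraphs}]
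Part (i) is Proposition~\ref{sampler}. For (ii), let $f$ take the value
$h(z)$ on every isomorphic copy of $H(z)$, for $z$ in the domain of $h$.
Degrees determine the marker classes, and hence the labels, so the
isomorphism class of $H(z)$ determines $z$. Thus $f$ is well defined and
invariant.

\emph{Queries.} Each entry of $H(z)$ is a constant or a bit of $z$.
Consequently $Q(f)\gtrsim Q(h)\gtrsim n^\ell/\log n$.

\emph{Degree.} Given any hypergraph $w$ on $[n']$, run the procedure of
Lemma~\ref{reader} at every vertex to obtain a random labelling $c$. Put
$b(e)=1$ on edges and $b(e)=-1$ on nonedges. With $P$ from
Proposition~\ref{invariant_poly}, define
\[
P'(w)=\E\,P(c,b).
\]
Then $|P'|\leq1$. Once the random choices are fixed, any function of one
label $c(u)$ is computed by a decision tree of depth $\polylog n$ in $w$,
and so has at most that degree. Hence $\deg P'\leq n^{1/3}\polylog n$.If $w$ is in the domain of $f$, then all labels are correct with
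probability at least $1-n'/n^2=1-o(1)$, and in that case $(c,b)$ encodes
the corresponding $z$. So $|P'(w)-f(w)|\leq1/10+o(1)\leq1/3$.
\end{proof}

\section{Consequences for sampling}\label{consequences}

For a die with a fixed number of faces, a coin whose bias is a polynomial
of degree $D$ can be simulated to constant accuracy with $O(D^2)$
rolls~\cite[Lemma~3.1]{taylor}. No such bound is uniform in the number of
faces.

\begin{corollary}[Dice with many faces]\label{dice}
For every large $n$ there is a polynomial $P^*$, mapping the probability
simplex on $2n$ faces into $[0,1]$, of degree at most $n^{1/3}\polylog n$
and with the following property. If a procedure uses at most $\rho$ rolls
and, for every weighting $\mathbf p$, outputs $1$ with probability within
$1/5$ of $P^*(\mathbf p)$, then $\rho\gtrsim n/\log n$.
\end{corollary}

\begin{proof}
Take $\ell=1$ and $n'=n$ in Proposition~\ref{invariant_poly}, with no
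blank label. Let $p_{a,\pm}$ be the frequency of the symbol $(a,\pm1)$.
Then
\[
p_a=p_{a,+}+p_{a,-},\qquad v_a=n\,e^{-tp_a}(p_{a,+}-p_{a,-}),
\]
so $P$ is a polynomial in these frequencies, with the same degree bound.
The proof that $|P|\leq1$ does not use that they are multiples of $1/n$,
and so applies on the whole simplex. Put $P^*=(1+P)/2$. Reading a random
position of a string simulates one roll. A procedure as stated therefore
computes the function in Theorem~\ref{strings}(ii) with $\rho$ queries and
error at most $1/20+1/5<1/3$.
\end{proof}

Our results determine the exponents, but leave a polylogarithmic gap
between the upper and lower bounds. The separating functions are partial
and are obtained by a random choice. For strings, they are invariant under
permutations of positions but not of symbols. We do not determine the
optimal exponent for total invariant functions, or for functions with both
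symmetries.

\section*{AI disclosure}
This manuscript, including its proofs, was produced by Claude, an AI
system. It has not been refereed or formally verified.

\appendix
\section{The norm of a Gaussian tensor}\label{net}

We recall the standard net estimate used in
Proposition~\ref{hard_form}. Let $g$ be a $k$-linear form with independent
standard normal coefficients, on spaces of dimension at most $m$, where
$k\lesssim\log m$. Each unit sphere has a $1/(2k)$-net with at most
$(1+4k)^m$ points. Replacing the arguments by net points, one at a time,
shows that the supremum of $|g|$ on unit vectors is at most twice its
maximum on the nets. On each tuple of net points, $g$ is standard normal.
The probability that the supremum exceeds $\sqrt m\ln m$ is therefore at
most
\[
2(1+4k)^{km}\exp\bigl(-m(\ln m)^2/8\bigr)=o(1),
\]
since $k\ln(1+4k)=O(\log m\log\log m)$.

\end{document}
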